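\documentclass[11pt]{article}
\usepackage[centering,includeheadfoot,margin=2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{defin}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\begproof{\noindent{\bf Proof: }}
\def\finproof{\par\rightline{\vrule height5pt width5pt depth0pt}\medskip}
\def\dd{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathcal{V}}
\def\B{\mathcal{B}}
\def\sign{\mathop{\rm sign}}

\begin{document}

\centerline{{\huge Flocking and its failure}}
\centerline{{\huge in the Cucker-Smale-type model}}
\centerline{{\huge with topological interactions}}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
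\end{center}

\noindent{\bf Abstract.}
We revisit Haskovec's flocking theorem for the topological Cucker-Smale model. It asserts that the velocities
align whenever one strongly connected configuration is occupied for an infinite total time.
We show that the theorem is false as stated, so that it has no proof at full strength.
Our counterexample is an explicit collision-free solution that alternates between two stochastic communication matrices.
We then prove a corrected theorem in a few lines. The time spent in the configuration during each unit interval
is raised to a power determined by the digraph, and the resulting series is required to diverge.
This condition is optimal if nothing is assumed about the remaining times.
The counterexample lives in high dimension and relies on ties between distances. For solutions without ties we prove
the original assertion only under the additional assumption that each velocity has a limit.
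\vskip 5mm

\section{Introduction}\label{sec:Introduction}
A flock of birds can agree on a direction of flight although each bird watches only a few others.
A standard mathematical description of such alignment is the model of Cucker and Smale \cite{CS},
in which agents average their velocities with weights that decay with distance.
Field data on starlings \cite{Ballerini} suggest that the weight given to a neighbor depends instead on its rank in the order of proximity.
This led Haskovec \cite{H} to the following system for $N\geq 2$ agents in $\R^d$:
\begin{equation}\label{CS}
   \dot x_i = v_i,\qquad \dot v_i = \frac{1}{\gamma_N}\sum_{j=1}^N g(\alpha_{ij})(v_j-v_i),\qquad i=1,\dots,N.
\end{equation}
Here $g:\N\to[0,\infty)$ is arbitrary, subject to $\gamma_N:=g(0)+\dots+g(N-1)>0$, and
\begin{equation}\label{rank}
   \alpha_{ij} = \#\bigl\{1\leq k\leq N;\ |x_i-x_k|<|x_i-x_j|\bigr\}
\end{equation}
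is the relative separation, which we call the \emph{rank} of $j$ seen from $i$.
The main theorem of \cite{H} states that the velocities reach a consensus provided that
some strongly connected configuration is occupied for an infinite total time.
The same statement for general switching networks appears in \cite{Hnote}.

Other consensus results for directed networks ask for more.
Moreau \cite{Moreau04} requires a fixed amount of communication in every time window of a fixed length.
Cicolani, Continelli and Pignotti \cite{CCP} let this amount decay like $t^{-\beta}$ on each edge of a rooted digraph,
with $\beta$ at most the reciprocal of its depth, and they also allow delays.
For nearest-neighbor interactions, Martin \cite{Martin} gives sufficient conditions on the initial datum.
It is also known that consensus can fail when non-reciprocal links are used too sparsely;
see Moreau's discrete-time example \cite{Moreau05} and the four-agent example of
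Bentaibi, Caravenna, Gauthier and Rossi \cite[Example 21]{BCGR}.
In those examples the links are scheduled by hand, whereas in \eqref{CS} they are dictated by the positions.

In this paper we show that the theorem of \cite{H} fails for the system \eqref{CS} itself,
and we replace it by a statement with a very short proof.
The mechanism that prevents consensus is in the spirit of \cite{Moreau05, BCGR}.
What is new, to our knowledge, is its realization by the ranks \eqref{rank}.
The corrected theorem is closest to the result of \cite{CCP}, and its proof combines two classical tools,
the Peano-Baker series and the contraction estimate for stochastic matrices with overlapping rows \cite{Dobrushin, Hajnal}.

Section \ref{sec:Formulation} fixes the notation and locates the gap in \cite{H} by means of an example.
Section \ref{sec:Counterexample} turns the example into a solution of \eqref{CS}.
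Section \ref{sec:Flocking}, which can be read without Section \ref{sec:Counterexample}, contains the corrected theorem,
its optimality, and a partial result for solutions without ties.

\section{The model and its basic properties}\label{sec:Formulation}
The \emph{configuration} at time $t$ is the matrix $G(t)$ with entries $g_{ij}=g(\alpha_{ij})/\gamma_N\in[0,1]$.
Its digraph has an edge $i\to j$ when $g_{ij}>0$, and we then say that $i$ \emph{follows} $j$.
A \emph{tie} is an equality $|x_i-x_j|=|x_i-x_k|$ with $j\neq k$.
We use the notion of solution of \cite[Definition 1]{H}.

\begin{defin}\label{def:sol}
A continuous curve $(x(t),v(t))_{t\geq0}$ is a solution if there are countably many open intervals, with closures covering $[0,\infty)$,
on each of which $G(t)$ is constant and \eqref{CS} holds.
It \emph{reaches consensus} if all $v_i(t)$ converge to one vector in the convex hull of $\{v_1(0),\dots,v_N(0)\}$.
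\end{defin}

The statement under discussion is \cite[Theorem 1]{H}:

\begin{claim}\label{claim}
If $\bigl|\{t\geq 0;\ G(t)=G^0\}\bigr|=\infty$ for some configuration $G^0$ with a strongly connected digraph, then the solution reaches consensus.
\end{claim}

A solution is continuous and has a locally bounded derivative outside a countable set, so it is locally Lipschitz.
Its velocities therefore solve the linear \emph{network}
\begin{equation}\label{network}
   \dot v_i=\sum_{j=1}^N g_{ij}(t)(v_j-v_i)\qquad\mbox{for a.e. } t\geq 0.
\end{equation}
For any measurable $g_{ij}(t)\in[0,1]$, this reads $\dot v=(A(t)-NI)v$ with
$A:=G+\mathrm{diag}\bigl(N-\sum_j g_{ij}\bigr)\geq G\geq 0$, where inequalities between matrices are entrywise.
Hence $v(t)=\Phi(t,\tau)v(\tau)$ for $t\geq\tau$, with the Peano-Baker series
\begin{equation}\label{PB}
   \Phi(t,\tau)=e^{-N(t-\tau)}\Bigl(I+\sum_{k\geq1}\int_{\tau<t_k<\dots<t_1<t}A(t_1)\cdots A(t_k)\dd t_1\cdots\dd t_k\Bigr).
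\end{equation}
The matrix $\Phi$ is nonnegative, and its rows sum to one because constants solve \eqref{network}.
In particular, the convex hull of the velocities can only shrink.

The argument in \cite{H} uses only \eqref{network} and never the rule \eqref{rank}.
The next example shows that no argument of this kind can prove Claim \ref{claim}.

\begin{example}\label{ex}\rm
Let $s$ be the characteristic function of
\begin{equation}\label{E}
   E_*:=\{t\geq0;\ y(t)>0\},\qquad y(t):=1-(t+100)^2\sin^2t.
\end{equation}
Consider four agents $c\in\{\pm1,\pm2\}$ with scalar velocities satisfying $u_c(0)=\sign c$ and
\begin{equation}\label{four}
   \dot u_{\pm2}=s\,(u_{\pm1}-u_{\pm2}),\qquad
   \dot u_{\pm1}=(4-s)(u_{\pm2}-u_{\pm1})+s\,(u_{\mp1}-u_{\pm1}).
\end{equation}
On $E_*$ the digraph is $2\leftrightarrow1\leftrightarrow-1\leftrightarrow-2$, which is strongly connected.
Moreover, $E_*$ contains the intervals $[n\pi,\,n\pi+(n\pi+101)^{-1}]$, $n\geq0$, so $|E_*|=\infty$. We show that nevertheless
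\begin{equation}\label{ubounds}
   \tfrac23\leq u_1\leq u_2\leq 1,\qquad u_{-c}=-u_c,\qquad
   \lim_{t\to\infty}u_1=\lim_{t\to\infty}u_2=:u^\infty>0.
\end{equation}

Put $J_n:=[n\pi-\frac\pi2,n\pi+\frac\pi2)$ and $\ell_n:=|E_*\cap J_n|$.
On $E_*\cap J_n$ we have $\frac2\pi|t-n\pi|\leq|\sin t|<\frac1{\pi(n+31)}$.
Thus $\ell_n\leq\frac{1}{n+31}$ and $\sum_{n\geq0}\ell_n^2\leq\frac1{30}$.
It also follows that $t-\tau\geq n-k$ whenever $t\in J_n$, $\tau\in E_*\cap J_k$ and $\tau\leq t$.

By symmetry $u_{-c}=-u_c$, and $|u_c|\leq1$ since the convex hull shrinks.
The difference $\delta:=u_2-u_1$ satisfies $\dot\delta=-4\delta+2su_1$ and $\delta(0)=0$. Therefore, for $t\in J_n$,
\[
   |\delta(t)|\leq2\int_0^te^{-4(t-\tau)}s(\tau)\dd\tau\leq2\sum_{k=0}^n e^{-(n-k)}\ell_k\leq\frac4{31},
\]
and $\delta(t)\to0$ because $\ell_k\to0$. By the Cauchy-Schwarz inequality,
\[
   \int_0^\infty|\dot u_2|\dd t=\int_{E_*}|\delta|\dd t
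   \leq2\sum_{0\leq k\leq n}e^{-(n-k)}\ell_k\ell_n\leq4\sum_{n\geq0}\ell_n^2\leq\frac2{15}.
\]
So $u_2$ converges and $u_1\geq1-\frac2{15}-\frac4{31}>\frac23$.
The equation for $\delta$ now gives $\delta\geq0$, and \eqref{ubounds} follows.
\end{example}

The example isolates the faulty inference, which is formula (3.3) in Step 2 of the proof in \cite{H}.
There, the convergence of a speed $|v_{j_0}|$ is taken to imply that $\frac{\mathrm d}{\mathrm dt}|v_{j_0}|^2$
tends to zero along some of the times spent in $G^0$.
In \eqref{four} we have $j_0=1$, and $\frac{\mathrm d}{\mathrm dt}u_1^2\to-4(u^\infty)^2$ along $E_*$.
Agent $1$ loses speed of order $\ell_n$ during the $n$-th visit and regains it before the next one,
while agent $2$ loses only an amount of order $\ell_n^2$.
After adding self-weights and rescaling time so that the rows sum to one, \eqref{four} also contradicts \cite[Theorem 1]{Hnote}.

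\section{Failure of flocking}\label{sec:Counterexample}
Example \ref{ex} does not yet disprove Claim \ref{claim}, since its switching is imposed from outside.
We now make the positions produce it.

\begin{theorem}\label{thm:counter}
There exist $N$, $d$, a function $g:\N\to\{0,1\}$ and a solution of \eqref{CS}--\eqref{rank} with the following properties.
\begin{itemize}
\item[(a)] No two agents ever meet, and each bounded time interval contains finitely many switches.
Between switches the configuration is one of two matrices $G^0$, $G^1$, all of whose rows are rearrangements of
$(g(0),\dots,g(N-1))/\gamma_N$. In particular, both matrices are stochastic.
\item[(b)] The digraph of $G^0$ is strongly connected and $\bigl|\{t\geq0;\ G(t)=G^0\}\bigr|=\infty$.
\item[(c)] Half of the velocities converge to a vector $V\neq0$ and the other half to $-V$.
\end{itemize}
Consequently, Claim \ref{claim} is false.
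\end{theorem}

We first enlarge \eqref{four} to a network whose own solutions signal when each edge is active.
We then replace each node by a small simplex of agents, which converts these signals into ranks.
Below, the \emph{switching times} are the zeros of the analytic function $y$ from \eqref{E}.

\begin{lemma}\label{lem:network}
There are two digraphs $H^0$, $H^1$ without loops on a set $\V$ of $K=256$ nodes, with all out-degrees equal to $4$
and with $H^0$ strongly connected, such that the following holds.
Let $a\to b$ refer to $H^0$ when $y(t)>0$ and to $H^1$ when $y(t)<0$. Then the system
\begin{equation}\label{second}
   \ddot z_a=\sum_{b:\,a\to b}(\dot z_b-\dot z_a),\qquad a\in\V,
\end{equation}
imposed between switching times, has solutions $\xi$ and $z^b$, $b\in\V$, in $C^1([0,\infty);\R^\V)$ such that:
\begin{itemize}
\item[(i)] $\dot\xi_a\to u^\infty$ for half of the nodes and $\dot\xi_a\to-u^\infty$ for the others;
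\item[(ii)] for each $a\in\V$ and $t\geq0$, any two of the $K$ numbers $|\xi_b(t)-\xi_a(t)|$, $b\in\V$, differ by at least $1$;
\item[(iii)] each $z^b$ is bounded, and between switching times $a\to b$ holds if and only if $z^b_b(t)>z^b_a(t)$.
\end{itemize}
\end{lemma}

\begproof
We define the digraphs and then write down the solutions.

\textbf{Step 1: The digraphs.}
The nodes are
\[
   a=(c,p,q,w)\in\V:=\{\pm1,\pm2\}\times\Z_4\times\{\pm1\}\times\{\pm1\}^3,
\]
and we call $c$ the \emph{layer} of $a$.
Put $c^*:=2\sign c$, $(\pm2)^\circ:=\pm1$ and $(\pm1)^\circ:=\mp1$.
Let $w^\pm:=(w_2,w_3,\pm1)$ be the two successors of $w$ in the de Bruijn graph.
In both digraphs, $a$ has three \emph{permanent} edges, leading to
\[
   (c^*,p+1,-q,w),\qquad(c^*,p+2,q,w^+),\qquad(c^*,p+2,q,w^-).
\]
It also has one \emph{switching} edge, leading to
\[
   (c^\circ,p+1,q,w)\ \mbox{ in } H^0,\qquad(c^*,p+1,q,w)\ \mbox{ in } H^1.
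\]
The four endpoints differ from each other and from $a$.

To see that $H^0$ is strongly connected, start in layer $2$.
The first permanent edge maps $(p,q)$ to $(p+1,-q)$.
The switching edge followed by the first permanent edge maps $(p,q)$ to $(p+2,-q)$.
Both moves end in layer $2$ and preserve $w$, and together they generate the finite group $\Z_4\times\{\pm1\}$.
Any $w$ is reached in three steps along the other permanent edges.
Hence layer $2$ lies in one strong component.
This component contains layer $1$, since each node of layer $1$ has an edge from and an edge to layer $2$.
The same applies to layers $-2$ and $-1$, and switching edges join layers $1$ and $-1$ in both directions.

\textbf{Step 2: The solution $\xi$.}
For velocities that depend only on the layer, \eqref{second} is exactly \eqref{four}.
Fix a bijection $\nu:\V\to\{1,\dots,K\}$, put $R:=2^{K+2}$ and define
\[
   \xi_a(t):=X_c(t)+2^{\nu(a)},\qquad X_c(t):=Rc+\int_0^tu_c(\tau)\dd\tau.
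\]
Then $\xi$ solves \eqref{second}, and (i) follows from \eqref{ubounds}.
The distances to the four points $X_c$ are
\[
   0,\ X_2-X_1,\ 2X_1,\ X_1+X_2\quad\mbox{from } X_{\pm1},\qquad
   0,\ X_2-X_1,\ X_1+X_2,\ 2X_2\quad\mbox{from } X_{\pm2}.
\]
Consecutive entries differ by $X_2-X_1$, $3X_1-X_2$ or $2X_1$.
These quantities are initially at least $R$ and are nondecreasing by \eqref{ubounds}.
The offsets $2^{\nu}$ change each distance by less than $2^K$, which proves (ii) for two nodes $b,b'$ in different layers.
If $b\neq b'$ share a layer that does not contain $a$, their distances from $a$ differ by $|2^{\nu(b)}-2^{\nu(b')}|\geq1$.
If they share the layer of $a$, the two distances are integers, and they are distinct because
no three distinct powers of two form an arithmetic progression.

\textbf{Step 3: Solutions unaffected by the switching.}
For a complex polynomial $P$ of degree at most two, put
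\[
   F_P(w,t):=w_3P(t)-\tfrac12w_2P'(t)+\tfrac14w_1P''(t).
\]
For fixed $w$, the map $P\mapsto F_P(w,\cdot)$ is a bijection of the space of such polynomials,
being triangular with diagonal $w_3\neq0$. Moreover,
\begin{equation}\label{shift}
   F_P(w^+,t)+F_P(w^-,t)=-w_3P'(t)+\tfrac12w_2P''(t)=-\partial_tF_P(w,t).
\end{equation}
For two such polynomials $P$, $Q$, and with $\ii$ the imaginary unit, define the bounded functions
\[
   \psi_a(t):=\ii^pe^{-4t}\bigl(e^{2\ii t}F_P(w,t)+qF_Q(w,t)\bigr).
\]
They do not depend on the layer, so the following computation is the same for $H^0$ and $H^1$.
Summing first over the two endpoints with index $p+1$, and then over the two with index $p+2$ using \eqref{shift}, we get
\[
   \sum_{b:\,a\to b}\psi_b
   =\ii^pe^{-4t}\,2\ii\,e^{2\ii t}F_P+\ii^pe^{-4t}\bigl(e^{2\ii t}\partial_tF_P+q\,\partial_tF_Q\bigr)
   =\dot\psi_a+4\psi_a.
\]
Differentiating once, we see that $(\mathrm{Re}\,\psi_a+C_a)_{a\in\V}$ solves \eqref{second} for arbitrary real constants $C_a$.

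\textbf{Step 4: The solutions $z^b$.}
Fix $b\in\V$. If $b$ lies in layer $\pm1$, all switching edges into $b$ belong to $H^0$, and we put $\sigma:=1$.
Otherwise they all belong to $H^1$, and we put $\sigma:=-1$.
By the bijectivity in Step 3, we can choose $P$ and $Q$ such that
\[
   (1+\ii)\psi_b(t)=\sigma e^{-4t}\Bigl(\tfrac12(t+100)^2e^{2\ii t}+1-\tfrac12(t+100)^2\Bigr).
\]
The real part of the right-hand side is $\sigma e^{-4t}y(t)$.
Along a switching edge from $a$ to $b$ we have $\psi_b=\ii\psi_a$, so
\[
   \mathrm{Re}\,(\psi_b-\psi_a)=\mathrm{Re}\,\bigl((1+\ii)\psi_b\bigr)=\sigma e^{-4t}y(t),
\]
which is positive exactly when that edge is active.
Take $C>2\sup_{a,t}|\psi_a(t)|$.
Let $C_a:=0$ if $a=b$ or if there is a switching edge from $a$ to $b$,
let $C_a:=-C$ if there is a permanent edge from $a$ to $b$, and let $C_a:=C$ otherwise.
Then $z^b_a:=\mathrm{Re}\,\psi_a+C_a$ satisfies (iii).
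\finproof

\noindent{\bf Proof of Theorem \ref{thm:counter}:}
We place the agents, compute their ranks and check the equations.

\textbf{Step 1: The agents.}
Let $m:=K-3$, $N:=mK$ and $d:=N+1$. Define
\[
   g(n):=1\quad\mbox{for } n\in\{1\}\cup\{2m-1,\,3m-1,\,\dots,\,Km-1\},\qquad g(n):=0\quad\mbox{otherwise},
\]
so that $\gamma_N=K$. The agents are the pairs $(a,k)\in\V\times\{1,\dots,m\}$, and those with the same $a$ form the \emph{team} $a$.
Denote an orthonormal basis of $\R^d$ by $e_0$ and $e_{a,k}$, and put
\[
   x_{a,k}(t):=\xi_a(t)e_0+\eps\bigl(e_{a,k}+Z_a(t)\bigr),\qquad Z_a(t):=\sum_{b\in\V}z^b_a(t)\,e_{b,1}.
\]
Since the $z^b$ are bounded, we can fix $\eps>0$ such that $\eps|e_{a,k}+Z_a(t)|<\frac14$ for all $a$, $k$ and $t$.

\textbf{Step 2: The ranks.}
Fix an agent $(a,k)$. Its distance to any member of team $b$ differs from $|\xi_b-\xi_a|$ by less than $\frac12$.
By (ii), it therefore sees the teams strictly one after another, beginning with its own.
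Its $m-1$ teammates are all at distance $\sqrt2\,\eps$. They have rank $1$, so it follows all of them.
In particular, no two agents meet.

Now let $b\neq a$, and let $\beta\in\{1,\dots,K-1\}$ be the number of teams that precede $b$.
With $\delta_{l1}$ the Kronecker symbol,
\[
   |x_{b,l}-x_{a,k}|^2=(\xi_b-\xi_a)^2+\eps^2\Bigl(|Z_b-Z_a-e_{a,k}|^2+1+2\delta_{l1}\,(z^b_b-z^b_a)\Bigr),
\]
and only the last term depends on $l$.
If $z^b_b>z^b_a$, then $(b,1)$ has rank $\beta m+m-1$ and its teammates have rank $\beta m$.
In this case $(a,k)$ follows $(b,1)$ and no other member of team $b$.
If $z^b_b\leq z^b_a$, all ranks in team $b$ are $\beta m$ or $\beta m+1$, and $g$ vanishes at both.

By (iii), between switching times \emph{the agent $(a,k)$ follows precisely its teammates and the four agents $(b,1)$ with $a\to b$}.
These are $m+3=K$ agents, which is also the number of ones among $g(0),\dots,g(N-1)$. This proves (a).
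Since $H^0$ is strongly connected and teammates follow each other, the configuration $G^0$ attained on $E_*$ is strongly connected.
Together with $|E_*|=\infty$, this proves (b).

\textbf{Step 3: The equations.}
The velocity $v_{a,k}:=\dot x_{a,k}=\dot\xi_ae_0+\eps\dot Z_a$ is continuous and does not depend on $k$,
so teammates exert no force on each other. By \eqref{second} and Step 2, between switching times,
\[
   \dot v_{a,k}=\sum_{b:\,a\to b}(v_{b,1}-v_{a,k})=\sum_{(b,l)}g\bigl(\alpha_{(a,k)(b,l)}\bigr)(v_{b,l}-v_{a,k}).
\]
Ranks are invariant under dilations. Hence $t\mapsto\bigl(Kx(t/K),v(t/K)\bigr)$ solves \eqref{CS}, including the factor $1/\gamma_N=1/K$,
and still satisfies (a) and (b).
Finally, $\dot Z_a\to0$ by the formula for $\psi$, so (i) gives (c) with $V=u^\infty e_0$.
\finproof

\section{Asymptotic flocking}\label{sec:Flocking}
A visit of length $\mu$ to $G^0$ transmits an influence of order $\mu^k$ along a path with $k$ edges.
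This suggests how to repair the hypothesis of Claim \ref{claim}.
Let $\B_k(i)$ be the set of agents that can be reached from $i$ along at most $k$ edges of $G^0$, including $i$ itself, and put
\[
   r:=\min\bigl\{k\geq1;\ \B_k(i)\cap\B_k(j)\neq\emptyset\mbox{ for all } i,j\bigr\}.
\]
If $G^0$ is strongly connected, then $\#\B_k(i)\geq\min(k+1,N)$, and so $r\leq\lfloor N/2\rfloor$.

\begin{theorem}\label{thm:flocking}
Consider a solution of \eqref{CS}, or of any network \eqref{network} with measurable $g_{ij}\in[0,1]$.
Let $G^0$ be a configuration with $r<\infty$, let $G(t)=G^0$ on a measurable set $E$, and put $\mu_n:=|E\cap[n,n+1]|$. If
\begin{equation}\label{condition}
   \sum_{n\geq0}\mu_n^{\,r}=\infty,
\end{equation}
then the solution reaches consensus.
\end{theorem}

\begproof
Restricting all integrations in \eqref{PB} to $E$ gives
\[
   \Phi(n+1,n)\geq e^{-N}\sum_{k\geq0}\frac{\mu_n^k}{k!}\,(G^0)^k.
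\]
Let $\kappa\leq1$ be the smallest positive entry of $G^0$.
Then $\Phi(n+1,n)_{il}\geq\theta_n:=e^{-N}(\kappa\mu_n)^r/r!$ for all $l\in\B_r(i)$.
Given $i$ and $j$, pick $l\in\B_r(i)\cap\B_r(j)$.
Both $v_i(n+1)$ and $v_j(n+1)$ are convex combinations of $v_1(n),\dots,v_N(n)$ that contain the term $\theta_nv_l(n)$,
and this term cancels in their difference. The diameter $D(t)$ of the set of velocities therefore satisfies
\[
   D(n+1)\leq(1-\theta_n)D(n).
\]
By \eqref{condition}, $D(n)\to0$, so the nested convex hulls of the velocities shrink to a point.
\finproof

\begin{remark}\rm
The hypothesis of Claim \ref{claim} is $\sum\mu_n=\infty$.
Theorem \ref{thm:flocking} thus proves the claim whenever $r=1$, for instance if $N\leq3$
or if in $G^0$ each agent follows at least $\lfloor N/2\rfloor$ others.
It also proves the claim whenever $\mu_n\not\to0$. This includes solutions with finitely many switches,
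and solutions whose visits to $G^0$ have lengths bounded away from zero.
\end{remark}

Condition \eqref{condition} cannot be weakened without using information about the times outside $E$.

\begin{proposition}\label{prop:sharp}
Let $G^0$ be a configuration with $r<\infty$ and let $E\subset[0,\infty)$ be measurable with $\sum\mu_n^r<\infty$.
Then there is a stochastic matrix $G^1$ such that the network \eqref{network}, with $G=G^0$ on $E$ and $G=G^1$ elsewhere,
has a solution that does not reach consensus.
\end{proposition}

\begproof
Choose $i$, $j$ with $\B_{r-1}(i)\cap\B_{r-1}(j)=\emptyset$.
In $G^1$, let the agents of $\B_{r-1}(i)$ give weight one to $i$, and let all others give weight one to $j$.
For an integer $T$, take the scalar solution of this linear system with $v(T)=1$ on $\B_{r-1}(i)$ and $v(T)=0$ elsewhere.
For $t\geq T$ put $\delta_k:=\max_{l\in\B_k(i)}|v_l-v_i|\leq1$.

If $l\in\B_k(i)$ and $k<r$, then $h:=v_l-v_i$ satisfies $h(T)=0$ and $|\dot h+h|\leq4N\chi_E\,\delta_{k+1}$. Hence
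\[
   \delta_k(t)\leq4N\int_T^te^{-(t-\tau)}\chi_E(\tau)\,\delta_{k+1}(\tau)\dd\tau.
\]
We insert these bounds successively into $|\dot v_i|\leq4N\chi_E\,\delta_1$, and split the resulting integral
according to $n=\lfloor t_r\rfloor$ and $n+p=\lfloor t_1\rfloor$:
\begin{align*}
   (4N)^{-r}\int_T^\infty|\dot v_i|\dd t
   &\leq\int_{T<t_r<\dots<t_1}e^{-(t_1-t_r)}\prod_{k=1}^r\chi_E(t_k)\dd t_k\\
   &\leq\sum_{p\geq0}e^{1-p}\sum_{n\geq T}(\mu_n+\dots+\mu_{n+p})^r
   \leq\sum_{p\geq0}e^{1-p}(p+1)^r\sum_{n\geq T}\mu_n^r.
\end{align*}
The same estimate holds for $v_j$. If $T$ is large, then $v_i\geq\frac23$ and $v_j\leq\frac13$ for all $t\geq T$.
\finproof

Finally, we turn to the ties used in Theorem \ref{thm:counter}.
They are admitted by \eqref{rank} and by Claim \ref{claim}, which allows every initial datum,
and a permanent tie also occurs in \cite[Example 2]{H}.
They are unavoidable in a counterexample whose velocities converge, and so is the lack of monotonicity of $g$.

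\begin{proposition}\label{prop:noties}
Consider a solution of \eqref{CS} whose digraph is strongly connected at arbitrarily large times.
Assume that $g$ is nonincreasing, or that for almost every $t$ there are no ties.
If each $v_i(t)$ has a limit, then the solution reaches consensus.
\end{proposition}

\begproof
Let $V$ be a limit velocity of maximal norm and let $S:=\{i;\ v_i\to V\}$.
Suppose that some agent lies outside $S$. There is an $\eta>0$ such that $\lim\,(v_j-V)\cdot V<-\eta$ for all $j\notin S$.
Since $x_i(t)/t$ and $v_i(t)$ have the same limit, at large times each $i\in S$ is closer to all members of $S$ than to any other agent.
Strong connectivity at one such time yields $g(k)>0$ for some $k$ with $\#S\leq k\leq N-1$.

It follows that, at almost every large time, each $i\in S$ gives weight at least $g(k)/\gamma_N$ to an agent outside $S$.
Without ties, this is the agent of rank $k$. For nonincreasing $g$, it is a nearest agent outside $S$, whose rank is $\#S$.
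All other terms in $\dot v_i\cdot V$ are bounded above by $o(1)$.
Thus $\dot v_i\cdot V\leq-\eta\,g(k)/\gamma_N+o(1)$ almost everywhere, which contradicts the boundedness of $v_i$.
\finproof

\begin{remark}\rm
We do not know whether Claim \ref{claim} holds for solutions without ties, or for nonincreasing $g$,
if convergence of the individual velocities is not assumed.
Nor does Theorem \ref{thm:counter}, in which $N=64768$ and $d=N+1$, decide the claim in low dimensions.
By Example \ref{ex}, a proof of any of these restricted versions would have to use the geometry of \eqref{rank}.
\end{remark}

\end{document}
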